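\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bc}{\bar c}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rel}{\mathrel{\triangleleft}}
\newcommand{\al}{\rightsquigarrow}
\newcommand{\UF}{\text{BSR(UF)}}

\begin{document}
\title{The Bernays--Sch\"onfinkel--Ramsey Fragment\\ with Unary Functions and Nonlinear Constraints\\ over the Reals is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bernays--Sch\"onfinkel--Ramsey fragment stays decidable when real variables may be compared by order constraints and bounded difference constraints. Uninterpreted functions are a known obstacle to going further: together with strict inequalities they force infinitely many distinct values, and finite instantiation becomes incomplete. We show that satisfiability over the standard reals is decidable, in elementary time, when unary uninterpreted functions are added and their values may be related by arbitrary polynomial constraints. Decidability also holds for rational arguments and, relative to its first-order theory, for every o-minimal expansion of the real field. As a consequence, all these structures eliminate the quantifier ``there is an uncountable clique of tuples''. Arity one is a real boundary: with one binary function symbol, two clauses express the continuum hypothesis.
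\end{abstract}

\section{Introduction}

Quantified formulas that mix arithmetic with uninterpreted symbols are a natural language for specifying arrays, signals, and timed systems. However, a single unary predicate symbol already makes the universal fragment of Presburger arithmetic undecidable~\cite{Downey,HVWundec}. Two lines of work regain decidability in different ways. The \emph{array property fragment}~\cite{BMS} and its extensions~\cite{GeMoura,HVW} admit uninterpreted functions, but no strict comparisons between universally quantified variables. They are decided by finite instantiation. Voigt's fragments BSR(SLR) and BSR(BD)~\cite{Voigt,VoigtJAR} extend the Bernays--Sch\"onfinkel--Ramsey fragment (BSR) by strict comparisons and by bounded difference constraints over a dense domain, but they have no function symbols of positive arity. They are decided with the help of Ramsey's theorem. Voigt points out what separates the two lines. Strict comparisons can make a function injective, which defeats the instantiation methods and, in the array property fragment over the integers, leads to undecidability.

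In this paper the two lines are joined over the reals. The fragment \emph{BSR with unary functions} (\UF, Definition~\ref{def:syntax}) contains both of Voigt's fragments. In addition it has uninterpreted functions $f:\R\to\R$, and terms $f(x)$ may be related by arbitrary formulas of nonlinear real arithmetic. Three examples, in which $x$ and $y$ are universally quantified, show what a decision procedure has to cope with:
\begin{align}
&x<y \;\to\; f(x)+1<f(y), \label{ex:one}\\
&x\neq y \;\to\; (f(x)-f(y))^2\geq 1, \label{ex:two}\\
&x<y \;\to\; \delta>0 \,\wedge\, f_2(x)>0 \,\wedge\, |f_2(y)-f_2(x)-f_2(x)\delta|\leq\delta^2, \label{ex:three}
\end{align}
where $\delta$ abbreviates $f_1(y)-f_1(x)$. Formula~\eqref{ex:one} is unsatisfiable, although every finite set of its instances is satisfiable. Formula~\eqref{ex:two} can be satisfied on every countable set of arguments, but not on $\R$. Formula~\eqref{ex:three} is satisfied by $f_1(x)=-e^{-x}$ and $f_2=e^{f_1}$. It has no semialgebraic model, because on an interval where both functions are continuous, $f_2$ as a function of $f_1$ is a positive solution of $u'=u$. So one can neither enumerate refutations by instantiation nor enumerate models that are definable in arithmetic.

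The main result is that satisfiability of finite \UF\ clause sets is decidable in elementary time (Theorem~\ref{thm:main}). No continuity or measurability is required of the functions, and predicate symbols may have any arity. Decidability also holds if the variables range over $\Q$. Furthermore, the real field may be replaced by any o-minimal expansion with a decidable theory. Under Schanuel's conjecture this covers constraints with the exponential function~\cite{MW}. For binary function symbols, in contrast, no algorithm can be proved correct in ZFC (Theorem~\ref{thm:CH}).

The proof replaces the finite homogeneous sets used in~\cite{Voigt} with Cantor sets. By a partition theorem of Blass~\cite{Blass}, recalled in Section~\ref{sec:ramsey}, a model yields a finite table of truth values. The hard part is to recognize which tables can occur, and this is done in Section~\ref{sec:tables}. We attach to every point finitely many reals that describe how its neighbors approach it, much like the first few derivatives of a function. These data at a single point determine the whole table. Whether they can be continued along a Cantor set is a greatest fixed point condition, and a dimension argument shows that the fixed point is reached after boundedly many steps. The last idea is in the spirit of Glaeser's refinement for Whitney's extension problem~\cite{Glaeser}.

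The closest earlier results on the arithmetic side concern quantifiers that assert the existence of large cliques. Bergstr\"a{\ss}er et al.~\cite{BGLZ} give efficient procedures that eliminate the quantifier for infinite cliques of vectors in \emph{linear} arithmetic. Bukh and Matou\v{s}ek~\cite{BM} decide the existence of arbitrarily long finite sequences of reals on which a semialgebraic relation holds; by~\eqref{ex:one}, that is a different question from ours. Rapp~\cite{Rapp} proves decidability of the real field with the Magidor--Malitz quantifiers~\cite{MM} for uncountable cliques of \emph{single} reals. In Section~\ref{sec:applications} we obtain elimination of these quantifiers for tuples of any length and for all o-minimal expansions of the real field (Theorem~\ref{thm:MM}).

Two technical proofs are deferred to the appendix.

\section{Preliminaries and notation}\label{sec:prelim}

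Throughout, $\fR$ is an o-minimal expansion of the ordered field of reals in a finite language. That is, every definable subset of $\R$ is a finite union of points and intervals. The main example is the real field itself, whose definable sets are the semialgebraic ones. Definable sets may use real parameters. \emph{Formulas} have no parameters, and a \emph{definable family} consists of the fibers of a formula. Algorithms may query the first-order theory of $\fR$. For the real field this oracle is not needed, since quantifiers can be eliminated in doubly exponential time~\cite{BPR}.

We write $[n]$ for $\{1,\dots,n\}$, $\cl X$ for the closure of $X$, and $D_s$ for the fiber $\{s'\mid (s,s')\in D\}$. We put $\dim\emptyset=-\infty$ and use the following standard facts~\cite{vdDbook}.
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} Definable sets are Borel. If $X\neq\emptyset$ is definable, then $\dim(\cl X\setminus X)<\dim X$. Hence $\dim\cl X=\dim X$, and the boundary in $X$ of a definable subset of $X$ has dimension less than $\dim X$.
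\item\label{O2} A definable set has dimension at least $k$ if and only if one of its coordinate projections to $\R^k$ has an interior point. So dimensions of fibers can be expressed by formulas. If $\dim Y=k$ and $D\subseteq Y^n$ is definable with $\dim D<nk$, then $\{s\mid \dim D_s=(n-1)k\}$ has dimension less than $k$.
\end{enumerate}
Suppose that, in the situation of~\ref{O2}, $D$ contains a product $A_1\times\dots\times A_n$ of arbitrary nonempty sets. Then $A_1\subseteq\{s\mid \dim D_s=(n-1)k\}$, or else $A_2\times\dots\times A_n$ lies in a fiber $D_s$ of dimension less than $(n-1)k$. By induction,
\begin{enumerate}[label=(O\arabic*),start=3]
\item\label{O3} one of the sets $A_i$ lies in a definable set of dimension less than $k$.
\end{enumerate}

As in~\cite{Voigt}, signatures have a real sort and a free sort, constant symbols of both sorts, and predicate symbols of any arity. Uninterpreted constants of the real sort are called \emph{Skolem constants}. We add unary function symbols from the real sort to the real sort. The symbol $\rel$ ranges over $<,\leq,=,\neq,\geq,>$.

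\begin{definition}[BSR with unary functions---\UF]\label{def:syntax}
A \emph{\UF\ clause} $\Lambda\,\|\,\Gamma\to\Delta$ stands for the universal closure of $\bigwedge\Lambda\wedge\bigwedge\Gamma\to\bigvee\Delta$. The members of $\Gamma$ and $\Delta$ are equations of the free sort, or atoms $P(s_1,\dots,s_k)$ whose arguments are variables or free-sort constants. Every member of $\Lambda$ is of one of two kinds.
\begin{enumerate}[label=(\roman*)]
\item An \emph{argument constraint} is $x\rel y$, or $x\rel c$ with $c$ a rational or a Skolem constant, or $x-y\rel c$ with $c$ rational. In the last case $\Lambda$ must also contain rational lower and upper bounds for $x$ and for $y$.
\item A \emph{value constraint} is $\psi(t_1,\dots,t_k)$, where $\psi$ is a formula of $\fR$ and each $t_i$ is a Skolem constant or a term $f(x)$ with $x$ a variable.
\end{enumerate}
\end{definition}

A \emph{model} interprets the real sort as $\fR$ and the uninterpreted symbols arbitrarily. In a \emph{rational model} the real-sort variables range over $\Q$ and function symbols denote maps $\Q\to\R$. We consider rational models only for clause sets in which no variable is compared with a Skolem constant.

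Arguments and values have to be kept apart. If the constraint $f(x)\neq x$ were allowed, one could force $f$ to be the identity and obtain unbounded difference constraints, for which satisfiability is undecidable~\cite{VW}.

\begin{definition}[order problem]
An \emph{order problem} consists of integers $n\geq2$ and $d\geq1$, parameter variables $\bc$, and a Boolean combination $\varphi$ of
formulas $B(\bc,y_1,\dots,y_n)$ of $\fR$, where each $y_i$ is a $d$-tuple, and of atoms $P(i_1,\dots,i_k)$ with $k\geq1$ and $1\leq i_1<\dots<i_k\leq n$. We call the formulas $B$ its \emph{relations}.

For given values of $\bc$, a \emph{solution} on a linear order $I$ consists of a map $F:I\to\R^d$ and of interpretations of the symbols $P$ on ascending tuples, such that $\varphi$ is true for all $t_1<\dots<t_n$ in $I$. Here $y_i$ is read as $F(t_i)$ and $P(i_1,\dots,i_k)$ as $P(t_{i_1},\dots,t_{i_k})$.
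\end{definition}

\begin{lemma}\label{lem:normal}
From a finite \UF\ clause set $N$ one can compute finitely many order problems, whose parameters include the Skolem constants of $N$, with the following property. There is a model of $N$ with given values of the Skolem constants if and only if, for some values of the other parameters, one of the problems has a solution on $(0,1)$. Borel solutions give Borel models. The same equivalence holds for rational models and solutions on $(0,1)\cap\Q$. The computation takes elementary time.
\end{lemma}
\begin{proof}[Proof sketch]
Following the region construction in~\cite{Voigt}, cut $\R$ into finitely many points and open intervals, and parametrize each interval by $(0,1)$. All argument constraints then become comparisons in $(0,1)$. The full proof is in Section~\ref{app:normal}.
\end{proof}

\section{Basic tools from Ramsey theory}\label{sec:ramsey}

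We order the space $2^\omega$ of infinite binary words lexicographically. The prefix of $\alpha$ of length $k$ is $\alpha|k$. The \emph{meet} $\alpha\wedge\beta$ of two distinct words is their longest common prefix. A \emph{Cantor set} is a nonempty closed set $C\subseteq 2^\omega$ without isolated points, and $C^{(n)}$ is the set of its ascending $n$-tuples.

Let $C^\circ$ be the set of points of $C$ that are limits of points of $C$ from the right. The set $C\setminus C^\circ$ is countable. Therefore $C^\circ$ contains a Cantor set, and every point of $C^\circ$ is a limit of points of $C^\circ$ from the right.

A Cantor set is \emph{skew} if distinct meets of its points have distinct lengths. In a skew set, the \emph{pattern} of $\alpha_1<\dots<\alpha_n$ is the linear order on $[n-1]$ given by the lengths of the meets $\alpha_i\wedge\alpha_{i+1}$. It determines the patterns of all subtuples. For $n\geq2$, the \emph{last gap} of a pattern $\tau$ is the index $i$ with the longest meet, and $\tau^-$ is the pattern that remains when $\alpha_{i+1}$ is deleted. We often use the reverse operation.
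\begin{itemize}
\item[($*$)] Let $i$ be the last gap of $\tau$, and take a tuple in $C^\circ$ with pattern $\tau^-$. Inserting any $\beta\in C^\circ$ that lies sufficiently close to the right of its $i$th point $\alpha$ gives a tuple with pattern $\tau$. For every old point, the meet with its predecessor in the tuple is unchanged. For $\beta$ this meet is $\alpha\wedge\beta$.
\end{itemize}
In particular, every pattern occurs in $C^\circ$.

\begin{theorem}[Blass~\cite{Blass}; see also~\cite{Todorcevic}]\label{thm:blass}
Let $C$ be a Cantor set. For every Borel coloring of $C^{(n)}$ with finitely many colors there is a skew Cantor set $C'\subseteq C$ on which the color of a tuple depends only on its pattern.
\end{theorem}

For $n=2$ there is only one pattern, so the coloring becomes constant. This case is due to Galvin. A standard fusion argument turns it into a convergence statement.

\begin{lemma}\label{lem:fusion}
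Let $\gamma$ be a Borel map from $C^{(2)}$ to a compact metric space $M$. There are a Cantor set $C'\subseteq C$ and a continuous map $e:C'\to M$ such that, for every $\eps>0$, the distance between $\gamma(\alpha,\beta)$ and $e(\alpha)$ is less than $\eps$ for all sufficiently close $\alpha<\beta$ in $C'$.
\end{lemma}
\begin{proof}
We choose Cantor sets $C_w\subseteq C$ for all finite words $w$, such that $\gamma(C_w^{(2)})$ has diameter at most $2^{-|w|}$. This is possible inside any Cantor set, by Theorem~\ref{thm:blass} and a finite Borel partition of $M$ into small pieces. We take $C_{w0}$ and $C_{w1}$ inside the two halves into which the shortest meet of $C_w$ divides $C_w$. Put $C':=\bigcap_k\bigcup_{|w|=k}C_w$. Let $e(\alpha)$ be the unique point that lies in $\cl\gamma(C_w^{(2)})$ whenever $\alpha\in C_w$. Sufficiently close points $\alpha<\beta$ of $C'$ lie in a common $C_w$ with $|w|=k$. Then $e(\alpha)$, $e(\beta)$, and $\gamma(\alpha,\beta)$ are within $2^{-k}$ of one another.
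\end{proof}

Note that $\gamma(\alpha,\beta)$ tends to $e(\alpha_0)$ whenever $\alpha<\beta$ both tend to $\alpha_0$ in $C'$.

A limit point alone does not tell which constraints hold along a convergent sequence. For instance, it does not tell from which side, or along which tangent, the limit is approached. The next notion supplies this information with finitely many reals.

\begin{definition}[frame system]
Let $(A_z)_{z\in\R^a}$ be a definable family of subsets of $\R^m$. A \emph{frame system} for it consists of a definable family $(L_e)_{e\in\R^r}$ of subsets of $\R^m$ and a formula ``$z$ is \emph{$\eps$-aligned} with $e$'', which stays true when $\eps$ is increased, such that the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For all $e\in\R^r$ and $y\in\R^m$ there is $\eps>0$ such that, for every $z$ that is $\eps$-aligned with $e$, we have $y\in A_z$ if and only if $y\in L_e$.
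\item\label{F2} For every Cantor set $C$ and every Borel map $z:C^{(2)}\to\R^a$ there are a Cantor set $C'\subseteq C$ and a continuous map $e:C'\to\R^r$ such that, for every $\eps>0$, the point $z(\alpha,\beta)$ is $\eps$-aligned with $e(\alpha)$ for all sufficiently close $\alpha<\beta$ in $C'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:frames}
For every definable family one can compute a frame system.
\end{lemma}
\begin{proof}[Proof for the real field]
Write $y\in A_z$ as a Boolean combination of sign conditions on polynomials of degree at most $D$. Let $u(z)\in\R^\nu$ list the monomials in $z$ of degree at most $D$. Each of the polynomials has the form $\ell_y(u(z))$, where $\ell_y$ is a linear functional whose coefficients are polynomials in $y$.

Let $e=(e_1,\dots,e_\nu)$ be a tuple of vectors in $\R^\nu$. Let $\rho_k$ be the component of $u(z)$ orthogonal to $e_1,\dots,e_{k-1}$. Put $\gamma_k:=\rho_k/|\rho_k|$, or $\gamma_k:=0$ if $\rho_k=0$. We call $z$ $\eps$-aligned with $e$ if the $e_k$ are pairwise orthogonal, each has length $0$ or $1$, and $|\gamma_k-e_k|<\eps$ for all $k$. To define $y\in L_e$, replace the sign of each $\ell_y(u(z))$ with the first nonzero sign among $\ell_y(e_1),\dots,\ell_y(e_\nu)$, or with $0$ if there is none.

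For~\ref{F1}, fix one functional $\ell=\ell_y$, and let $z$ be $\eps$-aligned with $e$ for a small $\eps<1$. If $k$ is least with $\ell(e_k)\neq0$, then $\ell(u(z))=\ell(\rho_k)$ has the sign of $\ell(\gamma_k)$, which is that of $\ell(e_k)$. Now suppose $\ell(e_k)=0$ for all $k$. If no $e_k$ is zero, then $\ell=0$. If $e_k=0$, then $\gamma_k=0$, so $u(z)$ lies in the span of $e_1,\dots,e_{k-1}$. In both cases $\ell(u(z))=0$.

For~\ref{F2}, we construct $e_1,\dots,e_\nu$ in turn. Once $e_1,\dots,e_{k-1}$ are continuous maps, the vector $\gamma_k$ computed from $z(\alpha,\beta)$ and $e_1(\alpha),\dots,e_{k-1}(\alpha)$ is a Borel function of $(\alpha,\beta)$. Its values lie in the compact set of vectors of length $0$ or $1$. Lemma~\ref{lem:fusion} yields $e_k$ on a smaller Cantor set. Orthogonality passes to the limit by continuity.
\end{proof}

For general $\fR$ the proof is given in Section~\ref{app:frames}.

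\section{Recognizing the tables of uniform labelings}\label{sec:tables}

For the rest of this section we fix $n\geq 2$, $d\geq1$, and a finite set $\cB_0$ of formulas $B(\bc,\lambda_1,\dots,\lambda_n)$, where each $\lambda_i$ ranges over $\R^d\times\R^d$.

\begin{definition}[labeling, table]
A \emph{labeling} $(C,g,h)$ consists of a Cantor set $C$, an arbitrary map $g$ from finite words to $\R^d$, and a continuous map $h:C\to\R^d$. The \emph{labels} of $\alpha_1<\dots<\alpha_m$ are
\[\lambda_1:=\bigl(0,h(\alpha_1)\bigr)\qquad\text{and}\qquad\lambda_i:=\bigl(g(\alpha_{i-1}\wedge\alpha_i),\,h(\alpha_i)\bigr)\quad\text{for }i\geq2 .\]
A \emph{table} $\sigma$ assigns a truth value $\sigma(B,\tau)$ to every $B\in\cB_0$ and every pattern $\tau$ of $n$-tuples. For given values of $\bc$, the labeling is \emph{uniform with table $\sigma$} if $C$ is skew and each $B$ has the value $\sigma(B,\tau)$ on the labels of all tuples with pattern $\tau$. If such a labeling exists, $\sigma$ is \emph{realizable}.
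\end{definition}

The map $h$ will serve for models and the map $g$ for rational models. A \emph{restriction} of a labeling is obtained by shrinking $C$ to a Cantor subset. By Theorem~\ref{thm:blass}, every labeling has a uniform restriction. Our goal is a formula in $\bc$ that expresses realizability of $\sigma$.

We first remove the arguments of the relations one at a time, at the price of longer labels. For $0\leq j\leq n-1$ we define a space $S_j=\R^{q_j}$ and a finite set $\cB_j$ of formulas in $\bc$ and in $n-j$ arguments from $\R^d\times S_j$. We start with $S_0:=\R^d$.

Let $j<n-1$. For $B\in\cB_j$ and $1\leq i<n-j$, regard $B$ as a family $(A_z)$, where $z$ is the argument in position $i+1$ and $A_z$ is a set of values of $\bc$ and of the other arguments. Choose a frame system for this family. An element of $S_{j+1}$ consists of an element of $S_j$ and of one frame parameter $e_{B,i}$ for each such pair $(B,i)$. The set $\cB_{j+1}$ contains one formula $B^{(i)}$ for each pair. It says that $\bc$ and its $n-j-1$ arguments, truncated to $\R^d\times S_j$, form a point of $L_e$, where $e$ is the component $e_{B,i}$ of its $i$th argument. Informally, $B^{(i)}$ is the value that $B$ takes when a close right neighbor of the $i$th point is inserted.

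The elements of $S:=S_{n-1}=\R^q$ are called \emph{states}. For $B\in\cB_j$ and a pattern $\tau$ of $(n-j)$-tuples we define $B^\tau\in\cB_{n-1}$ recursively. If $j=n-1$, then $B^\tau:=B$. Otherwise $B^\tau:=(B^{(i)})^{\tau^-}$, where $i$ is the last gap of $\tau$. For states $s,s'$ and $b\in\R^d$ we write
\[s\al_\eps(b,s')\]
if, for all $j<n-1$ and all pairs $(B,i)$ with $B\in\cB_j$, the truncation of $(b,s')$ to $\R^d\times S_j$ is $\eps$-aligned with the component $e_{B,i}$ of $s$.

\begin{definition}[framing]
A \emph{framing} of $(C,g,h)$ is a continuous map $s:C\to S$ with $S_0$-component $h$ such that, for every $\eps>0$, we have $s(\alpha)\al_\eps\bigl(g(\alpha\wedge\beta),s(\beta)\bigr)$ for all sufficiently close $\alpha<\beta$ in $C$.
\end{definition}

A framing remains a framing under restriction.

\begin{lemma}\label{lem:framing}
Every labeling has a restriction that has a framing.
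\end{lemma}
\begin{proof}
Put $s_0:=h$. Given a continuous map $s_j$ into $S_j$, apply~\ref{F2} to $z(\alpha,\beta):=(g(\alpha\wedge\beta),s_j(\beta))$, once for each pair $(B,i)$ with $B\in\cB_j$. This yields the remaining components of $s_{j+1}$ on a smaller Cantor set. The map $s_{n-1}$ is a framing.
\end{proof}

For a table $\sigma$ and given values of $\bc$, let
\[X_\sigma:=\bigl\{s\in S \bigm| B^\tau(\bc,(0,s))\text{ has the value }\sigma(B,\tau)\text{ for all }B\in\cB_0\text{ and all }\tau\bigr\}.\]
These sets are pairwise disjoint. The next lemma says that the table of a labeling can be read off a single state.

\begin{lemma}\label{lem:predict}
If $(C,g,h)$ is uniform with table $\sigma$ and $s$ is a framing of it, then $s(C^\circ)\subseteq X_\sigma$.
\end{lemma}
\begin{proof}
We form labels with $s$ in place of $h$ and truncate them as needed. Fix $\alpha_1\in C^\circ$. We claim that for every $B\in\cB_{n-m}$ and every pattern $\tau$ of $m$-tuples, there is a tuple in $C^\circ$ with first point $\alpha_1$ and pattern $\tau$ on whose labels $B$ has the value $B^\tau(\bc,(0,s(\alpha_1)))$. The case $m=n$ proves the lemma.

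The claim is trivial for $m=1$. For $m>1$, let $i$ be the last gap of $\tau$. Take the tuple that the induction hypothesis provides for $B^{(i)}$ and $\tau^-$, and let $\alpha$ be its $i$th point. Insert $\beta$ as in~($*$). The old labels do not change, and the new label $(g(\alpha\wedge\beta),s(\beta))$ is in position $i+1$. For any $\eps>0$, it is $\eps$-aligned with the component $e_{B,i}$ of $s(\alpha)$ if $\beta$ is close enough to $\alpha$. By~\ref{F1}, we can thus choose $\beta$ so that $B$ has on the new tuple the value that $B^{(i)}$ has on the old one.
\end{proof}

It is not enough that $X_\sigma$ is nonempty. A state promises that other states approach it in a certain way, and these have to keep their own promises. Moreover, we need alignment to survive small perturbations, since a Cantor set will arise by a limit process.

For a definable set $Y\subseteq S$ we write $s\al^Y_\eps(b,s')$ if $s,s'\in Y$ and $t\al_\eps(b,t')$ holds for all $(t,t')$ in some neighborhood of $(s,s')$ in $Y^2$. For $Z\subseteq Y$ put
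\[\Phi_Y(Z):=\bigl\{s\in Y\bigm|\forall\eps>0\;\,\exists b\;\,\exists s'\in Z:\ |s-s'|<\eps\ \text{ and }\ s\al^Y_\eps(b,s')\bigr\}.\]
The \emph{kernel} of $Y$ is $\ker Y:=\Phi_Y^{q+1}(Y)$.

\begin{lemma}\label{lem:kernel}
We have $\Phi_Y(\ker Y)=\ker Y$, and $\ker Y$ contains every set $Z\subseteq Y$ with $Z\subseteq\Phi_Y(Z)$.
\end{lemma}
\begin{proof}
The operator $\Phi_Y$ is monotone. This gives the second statement and shows that the definable sets $Y_i:=\Phi_Y^i(Y)$ decrease. Put $D_i:=Y_i\setminus Y_{i+1}$. A state $s\in D_{i+1}$ has witnesses $s'\in Y_i$ for every $\eps$, but for small $\eps$ it has none in $Y_{i+1}$. Hence $D_{i+1}\subseteq\cl D_i\setminus D_i$. By~\ref{O1} we get $\dim D_i\leq q-i$, so $D_{q+1}=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $Y\subseteq X_\sigma$ is definable and $\ker Y\neq\emptyset$, then $\sigma$ is realizable.
\end{lemma}
\begin{proof}
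Put $K:=\ker Y$. By~\ref{O1}, some point of $K$ lies outside the closure of $\cl K\setminus K$. So it is the center of a closed ball $A$ for which $A\cap K$ is closed. Starting with $A$ for the empty word, we construct for all finite words $w$ closed balls $A_w$ of positive radius, with centers $s_w\in K$.

Given $A_w$, take $\eps\leq2^{-|w|}$ smaller than its radius. By Lemma~\ref{lem:kernel} there are $b$ and $s'\in K$ with $|s_w-s'|<\eps$ and $s_w\al_\eps^Y(b,s')$. Put $g(w):=b$, $s_{w0}:=s_w$, and $s_{w1}:=s'$. Choose $A_{w0},A_{w1}\subseteq A_w$ with radii at most $2^{-|w|}$, so small that
\begin{equation}\label{eq:balls}
t\al_\eps(g(w),t')\qquad\text{for all }t\in A_{w0}\cap Y\text{ and }t'\in A_{w1}\cap Y .
\end{equation}
The two balls need not be disjoint.

For $\alpha\in2^\omega$ let $s(\alpha):=\lim_k s_{\alpha|k}$. The map $s$ is continuous, and its values lie in $A\cap K\subseteq Y$. Let $h$ be its $S_0$-component. If $\alpha<\beta$ have meet $w$, then $s(\alpha)\in A_{w0}$ and $s(\beta)\in A_{w1}$. So by~\eqref{eq:balls}, $s$ is a framing of $(2^\omega,g,h)$. Take a uniform restriction, with table $\sigma'$ say. By Lemma~\ref{lem:predict} some value of $s$ lies in $X_{\sigma'}$. As all values lie in $X_\sigma$, we have $\sigma'=\sigma$.
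\end{proof}

For the converse, we cannot always take $Y=X_\sigma$, because alignment may be stable only inside a set of lower dimension. A single definable family of candidates suffices, however. For $Y\neq\emptyset$ put
\[D(Y,\eps,b):=\bigl\{(s,s')\in Y^2\bigm| s\al_\eps(b,s')\text{ but not }s\al^Y_\eps(b,s')\bigr\}.\]
This set has dimension less than $2\dim Y$ by~\ref{O1}. Let $\cY_0:=\{X_\sigma\}$. Let $\cY_{k+1}$ consist of the members of $\cY_k$ and, for every $D=D(Y,\eps,b)$ with $\emptyset\neq Y\in\cY_k$, of all fibers $D_s$ and the set $\{s\mid\dim D_s=\dim Y\}$. By~\ref{O2}, each $\cY_k$ is a definable family of subsets of $X_\sigma$, uniformly in $\bc$.

\begin{lemma}\label{lem:complete}
If $\sigma$ is realizable, then $\ker Y\neq\emptyset$ for some $Y\in\cY_q$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:framing}, there is a uniform labeling $(C,g,h)$ with table $\sigma$ and a framing $s$. By Lemma~\ref{lem:predict}, we have $s(C)\subseteq X_\sigma$ after restricting to a Cantor subset of $C^\circ$. Choose $k$ maximal such that $s$ maps some Cantor subset of $C$ into some $Y\in\cY_k$ with $\dim Y\leq q-k$. Then $k\leq q$. We restrict to this subset.

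After a further restriction to a subset of small diameter, there are positive reals $\eps_l\to0$ such that $s(\alpha)\al_{\eps_{|w|}}(g(w),s(\beta))$ holds for all $\alpha<\beta$ in $C$, where $w=\alpha\wedge\beta$. Call the pair $\alpha<\beta$ \emph{good} if even $s(\alpha)\al^Y_{\eps_{|w|}}(g(w),s(\beta))$ holds. This is a Borel property. By Theorem~\ref{thm:blass}, we may assume that all pairs are good or that none is.

Suppose that none is. Let $w$ be the shortest meet of $C$, and let $C_0<C_1$ be the two halves into which it divides $C$. Then $s(C_0)\times s(C_1)\subseteq D(Y,\eps_{|w|},g(w))$. By~\ref{O2} and the remark following it, $s(C_0)$ or $s(C_1)$ lies in a member of $\cY_{k+1}$ of dimension less than $\dim Y$. This contradicts the choice of $k$.

So all pairs are good. Every $\alpha\in C^\circ$ is approached from the right by points $\beta\in C^\circ$, and $s$ is continuous. Hence $s(C^\circ)\subseteq\Phi_Y(s(C^\circ))$, and Lemma~\ref{lem:kernel} gives $s(C^\circ)\subseteq\ker Y$.
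\end{proof}

\begin{theorem}\label{thm:tables}
From $\cB_0$ and $\sigma$ one can compute a formula that holds of $\bc$ if and only if $\sigma$ is realizable. For the real field this takes elementary time.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, the formula ``some member of $\cY_q$ has a nonempty kernel'' is as required. Every step of its construction is effective.

For the real field, first make $\cB_0$ quantifier-free, with total degrees at most $D$. In the proof of Lemma~\ref{lem:frames}, a family of degree $D'$ with $z\in\R^a$ leads to $\nu\leq(a+1)^{D'}$, and $y\in L_e$ is a quantifier-free formula of degree at most $D'+1$ in $(y,e)$. So $\cB_j$ has degree at most $D+j$. Passing from level $j$ to level $j+1$ raises the total size of the data, including $q_j$, to a power $O(D+n)$. After $n-1$ steps the size is still elementary in the input. Each of the $2q+1$ rounds that define $\cY_q$ and the kernels turns a formula of length $l$ into one of length at most $(2^ql)^{O(1)}$, where $l$ also bounds the length of the formula for $\al_\eps$. Thus the final formula has elementary length and is computed in elementary time.
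\end{proof}

\section{Decidability of satisfiability for \UF\ clause sets}\label{sec:main}

We now fix an order problem, with formula $\varphi$, and values of its parameters. It remains to link solutions with realizable tables.

For solutions on the reals, let $\cB_0$ consist of the relations of the problem, applied to the $h$-components of $n$ labels. A \emph{predicate table} $\pi$ assigns a truth value to every $k$-ary symbol $P$ and every pattern of $k$-tuples. A table $\sigma$ is \emph{admissible} if there is a $\pi$ such that $\varphi$ is true for every pattern $\tau$ of $n$-tuples. Here $B$ gets the value $\sigma(B,\tau)$, and $P(i_1,\dots,i_k)$ gets the value of $\pi$ at the pattern that $\tau$ induces on the positions $i_1,\dots,i_k$. Admissibility is a finite propositional condition.

The step from an uncountable set to a Cantor set in the next proof is of a familiar kind; compare~\cite{Kubis}. Some extra care is needed because the predicates need not be Borel.

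\begin{lemma}\label{lem:real}
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item The problem has a Borel solution on $(0,1)$.
\item The problem has a solution on some uncountable set $I\subseteq\R$.
\item Some admissible table is realizable.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (a) implies (b). Assume (c), with a uniform labeling $(C,g,h)$ and a predicate table $\pi$. Binary expansions and an increasing homeomorphism $2^\omega\to C$ give a strictly increasing Borel map $\iota:(0,1)\to C$. Put $F:=h\circ\iota$, and let $P(t_1,\dots,t_k)$ have the value of $\pi$ at the pattern of $\iota(t_1),\dots,\iota(t_k)$. This proves (a).

Assume (b), with a solution whose map is $F$. Choose an uncountable set $T\subseteq I$ and a definable set $Y\supseteq F(T)$ with $\dim Y$ as small as possible. By~\ref{O1} we may take $Y$ closed.

\smallskip\noindent\underline{Claim:} Any uncountable sets $T_1,\dots,T_n\subseteq T$ have uncountable subsets $T_1',\dots,T_n'$ such that all relations of the problem are constant on $\cl F(T_1')\times\dots\times\cl F(T_n')$.

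\smallskip\noindent\underline{Proof:} Let $T_i^*$ consist of those $t\in T_i$ for which every neighborhood of $F(t)$ contains $F(t')$ for uncountably many $t'\in T_i$. As $\R^d$ has a countable base, $T_i\setminus T_i^*$ is countable. The union $D$ of the boundaries in $Y^n$ of the relations has dimension less than $n\dim Y$. By~\ref{O3} and the choice of $Y$, some point of $F(T_1^*)\times\dots\times F(T_n^*)$ lies outside $D$. Let $T_i'$ be the preimage in $T_i$ of a small ball around its $i$th component.\hfill$\Diamond$

\smallskip
Every uncountable set of reals has two uncountable subsets of which one lies below the other. Using this and the claim, we construct, level by level, uncountable sets $T_w\subseteq T$ for all finite words $w$ such that
\begin{itemize}
\item $T_{w0}<T_{w1}$ are subsets of $T_w$, and $F(T_w)$ has diameter at most $2^{-|w|}$;
\item for words $w_1<\dots<w_n$ of equal length, all relations are constant on $\prod_i\cl F(T_{w_i})$.
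\end{itemize}
Let $h(\alpha)$ be the unique point of $\bigcap_k\cl F(T_{\alpha|k})$. The map $h$ is continuous. Put $g:=0$, and pick $t_w\in T_w$ for every $w$.

For each $k$-ary symbol $P$, color the tuples $\alpha_1<\beta_1<\dots<\alpha_k<\beta_k$ by the truth value of $P(t_{\alpha_1\wedge\beta_1},\dots,t_{\alpha_k\wedge\beta_k})$, taken to be false if these arguments are not ascending. This coloring is locally constant. By Theorem~\ref{thm:blass} there is a skew Cantor set $C$ on which all these colorings depend only on patterns and on which the labeling is uniform, with table $\sigma$ say.

Given $\alpha_1<\dots<\alpha_k$ in $C^\circ$, insert \emph{twins} $\beta_1,\dots,\beta_k\in C$ in this order, with $\beta_i$ so close to the right of $\alpha_i$ that $\alpha_i\wedge\beta_i$ is longer than all earlier meets. The pattern of the resulting $2k$-tuple depends only on the pattern $\tau$ of the $\alpha_i$. Let $\pi(P,\tau)$ be its color.

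To see that $\pi$ makes $\sigma$ admissible, take $\alpha_1<\dots<\alpha_n$ in $C^\circ$ with any pattern $\tau$, insert twins, and put $t_i:=t_{\alpha_i\wedge\beta_i}$. Let $l$ be least such that the words $\alpha_i|l$ are distinct. Then $t_i\in T_{\alpha_i|l}$. So $t_1<\dots<t_n$, and every relation $B$ has the same value on the $F(t_i)$ as on the $h(\alpha_i)$, namely $\sigma(B,\tau)$. The chosen twins are also twins for each subtuple, so the predicates take the values prescribed by $\pi$. Finally, $\varphi$ is true at $t_1,\dots,t_n$, because we started from a solution.
\end{proof}

For solutions on the rationals we use the customary coding of $\Q$ by the nodes of the binary tree (see~\cite{Todorcevic}). A \emph{jump} of a Cantor set $C$ is a pair $\alpha<\beta$ in $C$ with no point of $C$ in between. Jumps correspond bijectively to meets. Distinct jumps share no point, and the jumps form a countable dense order without endpoints.

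We now work with $2n$ labels. Let $\cB_0$ consist of the relations of the problem, applied to the $g$-components of the labels in positions $2,4,\dots,2n$. Admissibility is defined as before, except that $\pi$ is given on patterns of $2k$-tuples and position $i$ in an atom stands for the two positions $2i-1$ and $2i$. We then speak of \emph{$\Q$-admissible} tables.

\begin{lemma}\label{lem:rational}
The problem has a solution on $(0,1)\cap\Q$ if and only if some $\Q$-admissible table is realizable.
\end{lemma}
\begin{proof}
By Cantor's isomorphism theorem, we may replace $(0,1)\cap\Q$ with the jumps of any Cantor set. Given a uniform labeling $(C,g,h)$ with a $\Q$-admissible table, let $F$ map the jump $\alpha<\beta$ to $g(\alpha\wedge\beta)$. Interpret $P$ on $k$ jumps by the value of $\pi$ at the pattern of their $2k$ points. This is a solution.

Conversely, take a solution on the jumps of $2^\omega$, which we identify with the finite words. Put $g:=F$ and $h:=0$. The jump $\alpha\wedge\beta$ lies between $\alpha$ and $\beta$. So for $\alpha_1<\dots<\alpha_{2k}$, the words $\alpha_{2i-1}\wedge\alpha_{2i}$ are ascending. Color the tuple by the truth values of the $k$-ary predicates on these words. Theorem~\ref{thm:blass} gives a uniform restriction on which these colors depend only on patterns, and they define $\pi$. Every pattern of $2n$-tuples occurs in the restriction, and $\varphi$ is true on the corresponding $n$ words. Hence the table is $\Q$-admissible.
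\end{proof}

We arrive at the following decision procedure for a finite \UF\ clause set $N$.
\begin{enumerate}[label=(\arabic*)]
\item Compute the order problems of Lemma~\ref{lem:normal}.
\item For each problem, list its admissible tables. For rational models, list the $\Q$-admissible ones.
\item For each such table, compute the formula of Theorem~\ref{thm:tables}, and existentially quantify all parameters other than the Skolem constants. Form the disjunction of these formulas.
\item Check whether the disjunction is satisfiable in $\fR$.
\end{enumerate}
The procedure is correct by Lemmas~\ref{lem:normal}, \ref{lem:real}, and~\ref{lem:rational}. For the real field, each step takes elementary time.

\begin{theorem}\label{thm:main}
Satisfiability of finite \UF\ clause sets over the real field is decidable in elementary time, and so is the existence of rational models. Over every o-minimal expansion $\fR$ of the real field, both problems are decidable relative to the first-order theory of $\fR$. In each case one can compute a formula that defines the values of the Skolem constants for which a model exists. Every satisfiable clause set has a model in which all functions and predicates are Borel.
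\end{theorem}

\section{Formalizing uncountable cliques and the continuum hypothesis}\label{sec:applications}

Let $\psi(\bc,y_1,\dots,y_n)$ be a formula in which each $y_i$ is a $d$-tuple. The \emph{Magidor--Malitz quantifier} forms the statement that there is an uncountable set $A\subseteq\R^d$ such that $\psi$ holds for all pairwise distinct $y_1,\dots,y_n\in A$. It can say, for example, that a definable family of planar sets has uncountably many pairwise disjoint members.

\begin{theorem}\label{thm:MM}
Every o-minimal expansion $\fR$ of the real field eliminates the Magidor--Malitz quantifiers for all $n$ and $d$, effectively relative to its first-order theory. In particular, the theory of the real field with these quantifiers is decidable.
\end{theorem}
\begin{proof}
Working from the inside out, we may assume that $\psi$ is first-order, and also that $n\geq2$. Consider the order problem which says that the $y_i$ are pairwise distinct and that $\psi$ holds for all their permutations. An uncountable set $A\subseteq\R^d$ can be indexed bijectively by a set of reals. So $A$ exists if and only if the problem has a solution on an uncountable set of reals. By Lemma~\ref{lem:real} and Theorem~\ref{thm:tables}, this is expressed by a computable formula in $\bc$.
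\end{proof}

Finally, we show why the function symbols are unary. Allow a binary symbol $f$ in value constraints, and consider the following two clauses, where $\Box$ is the empty disjunction:
\begin{gather*}
0<f(x,y)-f(x',y')<1\ \bigm\|\ \to\Box,\\
x\neq x',\ \ y\neq y',\ \ f(x,y)=f(x,y')=f(x',y)=f(x',y')\ \bigm\|\ \to\Box .
\end{gather*}
The combinatorics behind the next theorem is classical; compare~\cite{EK}.

\begin{theorem}\label{thm:CH}
These two clauses are satisfiable if and only if the continuum hypothesis holds. Hence, if ZFC is consistent, there is no algorithm for which ZFC proves that it decides satisfiability in \UF\ extended by one binary function symbol.
\end{theorem}
\begin{proof}
Suppose $\preceq$ well-orders $\R$ in type $\omega_1$. For each $x$ fix an injection $e_x$ from $\{y\mid y\preceq x\}$ to the natural numbers. Put $f(x,y):=e_x(y)$ if $y\preceq x$, and $f(x,y):=e_y(x)$ otherwise. The first clause holds since all values are integers. Let $x\neq x'$ and $y\neq y'$. By symmetry we may assume that $y,y'\preceq x$ or that $x,x'\prec y$. Then $f(x,y)\neq f(x,y')$ or $f(x,y)\neq f(x',y)$, respectively. So the second clause holds.

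Suppose $|\R|>\aleph_1$ and $f$ satisfies the first clause. Then $f$ has countable range. Fix $A\subseteq\R$ of cardinality $\aleph_1$. For every $y$ there are $x\neq x'$ in $A$ with $f(x,y)=f(x',y)$. The triple $(x,x',f(x,y))$ takes at most $\aleph_1$ values, so two distinct reals $y,y'$ share it. This violates the second clause.

The answer of an algorithm on the two clauses is an arithmetical fact. Forcing can make the continuum hypothesis true or false without changing such facts.
\end{proof}

This argument does not apply to rational models or to Borel models. For these, decidability with function symbols of higher arity is not settled here. Neither is the exact complexity of \UF.

\appendix
\section{Appendix}

\subsection{Details Concerning Section~\ref{sec:prelim}}\label{app:normal}
\subsubsection*{Proof of Lemma~\ref{lem:normal}}

We may assume that $N$ contains a free-sort constant. The clauses are universal and no function symbol has values in the free sort. So this sort can be restricted to the elements named by constants. We branch over the possible equalities between these constants, instantiate the free-sort variables, and absorb the free-sort arguments into the names of the predicates.

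Choose positive integers $\kappa$ and $\mu$ such that every rational in an argument constraint is a multiple of $1/\mu$ in $[-\kappa,\kappa]$. Fix values of the Skolem constants. Let $G$ be the set of reals that are congruent modulo $1/\mu$ to $0$ or to one of those values that lie in $[-\kappa,\kappa]$. Let $E$ be the finite set consisting of $G\cap[-\kappa,\kappa]$ and all values of Skolem constants. Let $J_0<\dots<J_r$ be the open intervals that make up $\R\setminus E$. Choose increasing bijections $\iota_a:(0,1)\to J_a$, affine whenever $J_a$ is bounded.

Let $n\geq2$ bound the number of variables in a clause. Every assignment to the variables of a clause arises by choosing $t_1<\dots<t_n$ in $(0,1)$ and giving each variable either a value in $E$ or a value $\iota_a(t_i)$. The choice, for each variable, of an element of $E$ or of a pair $(a,i)$ is called a \emph{shape}.

The shape determines whether the conjunction of the argument constraints is true. This is clear for $x\rel y$, and for $x\rel c$ since $c\in E$. For $x-y\rel c$ we may assume that $x,y\in[-\kappa,\kappa]$, as otherwise one of the accompanying bounds fails. Then each of $x$ and $y+c$ is a fixed point of $G$ or ranges over a fixed component of $\R\setminus G$. This settles their order, unless both range over the same component. In that case $x=\iota_a(t_i)$ and $y+c=\iota_a(t_j)$ with $a,i,j$ given by the shape, and the constraint is equivalent to $i\rel j$.

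As parameters we take the Skolem constants and the values $f(e)$ for $e\in E$. We put $F(t):=(f(\iota_a(t)))_{f,a}$, adding a dummy function symbol if there is none. For each shape, a value constraint becomes a formula in the parameters and $F(t_1),\dots,F(t_n)$.

Likewise, a tuple of reals is described uniquely by the ascending list of the points of $(0,1)$ that it uses, together with the information which element of $E$, or which $\iota_a$ applied to which list entry, stands at each position. For every predicate symbol and every value of this information, we introduce a symbol whose arguments are the list. We branch over the truth values of the nullary ones.

Each pair of a clause and a shape now gives a Boolean combination of the required form, and $\varphi$ is their conjunction. Interpretations of the old symbols correspond bijectively to interpretations of the new ones, Borel interpretations to Borel ones, and models to solutions.

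If the elements of $E$ are referred to by their rank, $\varphi$ depends on the values of the Skolem constants $c,c'$ only through the signs of $c-k/\mu$ and $c-c'-k/\mu$ for integers $|k|\leq2\kappa\mu$. We branch over the satisfiable sign vectors, compute $\varphi$ from rational values that have these signs, and conjoin the sign conditions to $\varphi$. All steps take elementary time.

For rational models, the Skolem constants are left out of $G$ and $E$. We take all $\iota_a$ fractional linear with rational coefficients, so that they map $(0,1)\cap\Q$ onto $J_a\cap\Q$. The rest is unchanged.\qed

\subsection{Details Concerning Section~\ref{sec:ramsey}}\label{app:frames}
\subsubsection*{Proof of Lemma~\ref{lem:frames} for o-minimal structures}

The compact subsets of $[0,1]^m$ form a compact metric space under the Hausdorff distance. We add the empty set as an isolated point. We use two published results.
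\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The Hausdorff limits of the members of a definable family of compact subsets of $[0,1]^m$ all belong to one definable family. A limit of members of dimension at most $k$ has dimension at most $k$~\cite{vdDlimits,LS}.
\item\label{H2} Consider pairs consisting of a model of the theory of $\fR$ and a proper elementary extension in which every bounded element has a standard part. The theory of these pairs is complete~\cite{vdDL}.
\end{enumerate}
A family as in~\ref{H1} can be computed. Indeed, let $\fR^*$ be a nonprincipal ultrapower of $\fR$ over the natural numbers. The Hausdorff limits are the standard parts of the members of the given family over $\fR^*$. So the statement that a second family contains all limits is a sentence about the pair $(\fR^*,\fR)$. By~\ref{H2} it is decidable relative to the theory of $\fR$, and we can search for a suitable family. By definable choice~\cite{vdDbook}, we may assume that each member has exactly one parameter, its \emph{code}.

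Using a semialgebraic homeomorphism, we may assume that all $A_z$ lie in $(0,1)^m$. For compact $Z$ put
\[\gamma(Z,z):=\bigl(\cl(Z\cap A_z),\ \cl(Z\setminus A_z)\bigr).\]
We define families $\cH_0,\dots,\cH_m$ of compact sets recursively. Put $Z_0:=[0,1]^m$. The family $\cH_i$ is chosen by~\ref{H1} to contain all limits of components of the pairs $\gamma(Z_i,z)$. Here $z$ is arbitrary and, for $i>0$, the set $Z_i$ ranges over the intersections of two members of $\cH_{i-1}$.

A frame parameter $e$ lists the codes of sets $H_i^+,H_i^-\in\cH_i$ for $0\leq i\leq m$. It determines the sets $Z_{i+1}:=H_i^+\cap H_i^-$. We call $z$ $\eps$-aligned with $e$ if $e$ is such a list, $Z_{m+1}=\emptyset$, and for every $i$ the pair $\gamma(Z_i,z)$ is componentwise at distance less than $\eps$ from $(H_i^+,H_i^-)$. For such $e$ and $y\in Z_0$, take the least $i$ with $y\notin Z_{i+1}$, and put $y\in L_e$ if and only if $y\in H_i^+$. For all other $e$ put $L_e:=\emptyset$.

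\smallskip\noindent\underline{Condition~\ref{F1}.}
With $i$ as above, $y$ lies in $Z_i$. If $y\notin H_i^+$, then for small $\eps$ alignment gives $y\notin Z_i\cap A_z$, so $y\notin A_z$. If $y\in H_i^+$, then $y\notin H_i^-$, and for small $\eps$ we get $y\in A_z$ in the same way.

\smallskip\noindent\underline{Condition~\ref{F2}.}
Suppose that the sets $H_j^\pm(\alpha)$ for $j<i$ have been constructed on a Cantor set, with continuous codes and with $\dim Z_i(\alpha)\leq m-i$.

In any definable family of compact sets, the map from parameters to sets is Borel. Indeed, the distance to a fixed finite set is a definable function of the parameter, and countably many finite sets are dense. So $\gamma(Z_i(\alpha),z(\alpha,\beta))$ is a Borel function of $(\alpha,\beta)$. Lemma~\ref{lem:fusion} provides limits $(H_i^+(\alpha),H_i^-(\alpha))$ on a smaller Cantor set, and these sets belong to $\cH_i$. Their codes are Borel functions of $\alpha$, because an injective Borel map has a Borel inverse. A Borel function is continuous on some Cantor subset, so we may assume that the codes are continuous on a Cantor set $C$. (For both facts see~\cite{Kechris}.)

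It remains to bound the dimension of $Z_{i+1}(\alpha)$. Let $\alpha\in C^\circ$ and $Z:=Z_i(\alpha)$. Take a sequence $\beta_l\in C$ that tends to $\alpha$ from the right. Let $\partial_l$ be the boundary in $Z$ of $Z\cap A_{z(\alpha,\beta_l)}$. It is compact and has dimension at most $m-i-1$ by~\ref{O1}. Passing to a subsequence, we may assume that $\partial_l$ tends to a limit $\partial$. By~\ref{H1}, $\dim\partial\leq m-i-1$.

Now let $y\in Z_{i+1}(\alpha)$, so that in particular $y\in Z$. The set $Z$ can be triangulated~\cite{vdDbook}, so $y$ has arbitrarily small connected open neighborhoods in $Z$. For large $l$, such a neighborhood meets both $A_{z(\alpha,\beta_l)}$ and its complement, and therefore meets $\partial_l$. Hence $Z_{i+1}(\alpha)\subseteq\partial$. Restricting to a Cantor subset of $C^\circ$ completes the step.

After step $m$ we have $Z_{m+1}(\alpha)=\emptyset$ for all $\alpha$, and the convergence provided by Lemma~\ref{lem:fusion} at the $m+1$ steps is the alignment required in~\ref{F2}.\qed

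\end{document}
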